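\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\disc}{\mathrm{Disc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\OL}{\mathcal{O}_{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
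\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}

\title[Leopoldt and Hilbert-Speiser fields]
{Uniqueness and finiteness theorems \\ for Leopoldt and Hilbert-Speiser fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33; Secondary 11R18, 11G15}
\keywords{normal integral basis, Hilbert-Speiser field, Leopoldt field, Stickelberger element}

\begin{document}

\begin{abstract}
We prove the conjecture of Ferri and Greither that every number field other than $\Q$ has a tame abelian extension with no weak normal integral basis. We then fix the Galois group. If $m$ is odd and composite, $\Q$ is the only totally real field all of whose tame cyclic extensions of degree $m$ have a normal integral basis. If $m$ is an odd prime, there are only finitely many such fields of each degree.
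\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $G$ a finite abelian group. For a tame Galois extension $L/K$ with group $G$, the $\OK[G]$-module $\OL$ is locally free of rank one. The extension has a \emph{normal integral basis} (NIB) if this module is free, and a \emph{weak normal integral basis} (WNIB) if $\fM \otimes_{\OK[G]} \OL$ is free over the maximal order $\fM$ of $K[G]$.

Following \cite{FG}, we call $K$ a \emph{$G$-Hilbert-Speiser field} (resp.\ a \emph{$G$-Leopoldt field}) if every tame extension of $K$ with group $G$ has an NIB (resp.\ a WNIB). We omit $G$ if this holds for all finite abelian groups. (Some authors use the name ``Leopoldt field'' for a stronger property involving associated orders.) The Hilbert-Speiser Theorem says that $\Q$ is a Hilbert-Speiser field, and the converse is due to Greither, Replogle, Rubin and Srivastav.

\begin{theorem}[\cite{GRRS}]\label{grrs}
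The only Hilbert-Speiser field is $\Q$.
\end{theorem}

The obstructions used to prove this are Swan modules, all of which become free over $\fM$. The proof therefore says nothing about the following stronger statement, proposed by Ferri and Greither.

\begin{conjecture}[\cite{FG}]\label{conj}
The only Leopoldt field is $\Q$.
\end{conjecture}

We prove Conjecture \ref{conj} in Section \ref{leopoldt}. In fact, writing $C_m$ for the cyclic group of order $m$, we show that for each $K \neq \Q$ the integers $m$ such that $K$ is $C_m$-Leopoldt have density zero.

A finer problem is to determine the $G$-Hilbert-Speiser fields for a single group $G$. Work on this has concentrated on groups of prime order; see \cite{carter,herreng,ichimura,yoshimura}. For totally real fields one has the next two results.

\begin{theorem}[\cite{GJ09}]\label{gj}
If $p \geq 7$ is prime, then no totally real field in which $p$ ramifies is $C_p$-Hilbert-Speiser.
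\end{theorem}

\begin{theorem}[\cite{FG}]\label{fg}
Let $p \equiv 3 \pmod 4$ be prime.
\begin{enumerate}
\item If $\Q(\sqrt{-p})$ has class number one, then only finitely many totally real $C_p$-Leopoldt fields are Galois over $\Q$ and unramified at $p$.
\item Under the Generalized Riemann Hypothesis, only finitely many totally real $C_p$-Leopoldt fields are linearly disjoint from $\Q(\zeta_p)$.
\end{enumerate}
\end{theorem}

In Section \ref{composite} we solve the problem for totally real fields and all cyclic groups of odd composite order: the only such Hilbert-Speiser field is $\Q$. The obstruction is a unit, built in Section \ref{unit} from resolvents on the pattern of the Davenport-Hasse relation. As in the work of Brinkhuis \cite{brink}, we exploit the fact that in a CM-field the quotient of a unit by its conjugate is a root of unity.

For prime order the same statement is false, since $\Q(\sqrt{5})$ and $\Q(\sqrt{13})$ are $C_7$-Hilbert-Speiser \cite{ichimura,FG}. In Section \ref{prime} we show that for every odd prime $p$ there are only finitely many totally real $C_p$-Leopoldt fields of each degree. In contrast with Theorem \ref{fg}, this needs no unproved hypothesis and no condition on $p$ or on the normal closure. It rests on Tsimerman's lower bound for Galois orbits of CM points \cite{tsimerman}. We do not prove that the degree is bounded in this case.

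\section{Preliminaries}

Throughout, $K$ has degree $n=r_1+2r_2$ with the usual meaning of $r_1$ and $r_2$, and $\Omega_K$ is its absolute Galois group. For a character $\chi$ of $\Omega_K$, we write $L_\chi$ for the fixed field of its kernel.

For odd $d>1$, let $\zeta_d$ be a primitive $d$th root of unity and let $\mu_d=\langle \zeta_d \rangle$. Put
\[
A_d = K \otimes_{\Q} \Q(\zeta_d) \quad \textrm{and} \quad R_d = \OK \otimes_{\Z} \Z[\zeta_d],
\]
and let $S_d$ be the maximal order of $A_d$. The orders $R_d$ and $S_d$ agree away from $d$. The algebra $A_d$ is a product of copies of $K(\zeta_d)$, which we call its \emph{components}.

The group $\Gamma_d=(\Z/d\Z)^{\times}$ acts on $A_d$ through the automorphisms $\sigma_b : \zeta_d \mapsto \zeta_d^{b}$ of the second factor. It permutes the components transitively, with stabilizer $\Gal(K(\zeta_d)/K)$. Put $j=\sigma_{-1}$. If $r_1>0$, then $j$ preserves each component. If $K$ is totally real, each component is a CM-field and $j$ is its complex conjugation. We put
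\[
\theta_d = \sum_{b} \frac{b}{d}\, \sigma_b^{-1}, \qquad \textrm{so that} \qquad
(c-\sigma_c)\theta_d = \sum_{b} \Big\lfloor \frac{cb}{d} \Big\rfloor \sigma_b^{-1}
\]
for $c$ prime to $d$. Both sums run over the integers $0<b<d$ prime to $d$.

Part (a) of the following lemma is a case of a theorem of Higman \cite{higman}.

\begin{lemma}\label{higman}
Let $q$ be an odd prime.
\begin{enumerate}
\item If $\nu \in R_q^{\times}$ has finite order and $\nu \equiv 1$ modulo $(\zeta_q-1)R_q$, then $\nu \in \mu_q$.
\item If $K$ is totally real and $\varepsilon \in R_q^{\times}$, then $\varepsilon^{1-j} \in \mu_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\nu$ to $x=\sum x_iX^i \in \OK[X]/(X^q-1)$ with $x(1)=1$. Then $x$ has finite order. Hence $x_i = q^{-1}\sum_{z^q=1} x(z)z^{-i}$ is a mean of $q$ roots of unity, one of which is $1$. Some $x_i$ is a nonzero algebraic integer, and for this $i$ all $q$ roots of unity must be equal. Thus $x=X^i$, which proves (a).

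In (b), the unit $\varepsilon^{1-j}$ has absolute value $1$ at every infinite place and is congruent to $1$ modulo $\zeta_q-1$, so (a) applies.
\end{proof}

Let $L/K$ be abelian with group $G$. For $a \in L$ and $\chi : G \to \mu_d$, the \emph{resolvent} is
\[
(a \mid \chi) = \sum_{g \in G} g(a) \otimes \chi(g)^{-1} \in L \otimes_{\Q} \Q(\zeta_d).
\]
It satisfies $g(a \mid \chi) = \chi(g)(a \mid \chi)$ and $\sigma_b(a \mid \chi) = (a \mid \chi^b)$.

\begin{lemma}\label{local}
Suppose that $G$ has exponent dividing $d$ and that no prime dividing $d$ ramifies in $L/K$. Let $\fq$ be a prime of $K$, and let $a$ generate $\OL$ over $\OK[G]$ locally at $\fq$.
\begin{enumerate}
\item If $\fq$ is unramified, then $(a \mid \chi)$ is a unit of $\OL \otimes \Z[\zeta_d]$ locally at $\fq$.
\item Suppose that the inertia group $I$ of $\fq$ has order $e>1$. Let $\fP$ be a prime of $\OL \otimes \Z[\zeta_d]$ above $\fq$, and let $\varpi \in \OL$ be a uniformizer at $\fP$. Define $u_{\fP} : I \to \mu_e$ by $u_{\fP}(\tau) \equiv \tau(\varpi)/\varpi \pmod{\fP}$. If $\chi|_I = u_{\fP}^{s}$ with $0 \leq s<e$, then $(a \mid \chi)$ has valuation $s$ at $\fP$.
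\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the matrix $(gh(a))_{g,h}$ is invertible at $\fq$, so $\sum g(a)g^{-1}$ is a unit of $\OL[G]$ at $\fq$. Part (b) is the standard computation of tame resolvents; see \cite[Theorem 26 (i)]{frohlich}.
\end{proof}

\begin{definition}
An ideal $\fA$ of $S_d$ is \emph{simple} if $\fA=\fQ_1 \cdots \fQ_s$ with $s \geq 1$, where the $\fQ_i$ are primes lying above distinct primes $\fq_i$ of $K$, each of norm congruent to $1$ modulo $d$. A surjective character $\chi : \Omega_K \to \mu_d$ \emph{belongs to} $\fA$ if
\begin{enumerate}
\item $L_\chi/K$ is totally ramified at each $\fq_i$ and unramified elsewhere; and
\item $\chi$ agrees with $u_{\fP_i}$ on the inertia group of $\fq_i$, where $\fP_i$ is the prime above $\fQ_i$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{factor}
Suppose that $\chi$ belongs to $\fA$.
\begin{enumerate}
\item If $a$ generates an NIB of an abelian extension of $K$ containing $L_\chi$, then $(a \mid \chi)^d S_d = \fA^{d\theta_d}$.
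\item If $A_d$ is a field and $L_\chi/K$ has a WNIB, then $\fA^{d\theta_d}$ is principal.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the resolvent is unchanged when we replace $a$ by its trace to $L_\chi$. The valuation of $(a \mid \chi)^d$ at $\sigma_b^{-1}\fQ_i$ is that of $(a \mid \chi^b)^d$ at $\fQ_i$, which is $b$ by Lemma \ref{local}. All other valuations vanish.

In (b), the $S_d$-module spanned by the resolvents of the integers of $L_\chi$ has a generator $y$, by \cite[Proposition 2.1]{GJ12}. Locally $y$ is a unit multiple of the resolvent of a local generator, so the same computation gives $y^dS_d=\fA^{d\theta_d}$.
\end{proof}

\begin{lemma}\label{down}
If a tame abelian extension of $K$ has an NIB (resp.\ WNIB), so does each of its subextensions over $K$. Consequently, if $H$ is a direct factor of $G$, then every $G$-Hilbert-Speiser (resp.\ $G$-Leopoldt) field is $H$-Hilbert-Speiser (resp.\ $H$-Leopoldt).
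\end{lemma}

\begin{proof}
The first assertion is \cite[Lemma 2.3]{GJ12}. For the second, compose a given tame $H$-extension with a linearly disjoint tame $G/H$-extension, which can be found inside a cyclotomic extension of $K$.
\end{proof}

\section{Constructing cyclic extensions}

Let $V_d$ be the group of $x \in K^{\times}$ that generate the $d$th power of a fractional ideal. For a simple ideal $\fA$ of $S_d$, the product of $d$th power residue symbols
\[
(x/\fA) = \prod_i (x/\fQ_i) \in \mu_d
\]
defines a character of the finite group $V_d/K^{\times d}$. The first two lemmas are standard class field theory.

\begin{lemma}\label{exist}
If $(x/\fA)=1$ for all $x \in V_d$, then some character belongs to $\fA$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the id\`ele class group of $K$ and $U$ the group of finite unit id\`eles. An element of the kernel of $U \to \mathcal{C}/\mathcal{C}^d$ is the product of some $x \in V_d$ and the $d$th power of an id\`ele. So $u \mapsto \prod_i (u_{\fq_i}/\fQ_i)$ is trivial on this kernel, and therefore extends to a character of $\mathcal{C}/\mathcal{C}^d$. By the tame local reciprocity law, either the corresponding character of $\Omega_K$ or its inverse belongs to $\fA$.
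\end{proof}

\begin{lemma}\label{embed}
Let $m$ be odd and let $L/K$ be cyclic of degree $d \mid m$. If each prime that ramifies in $L/K$ has norm congruent to $1$ modulo $m$, then $L$ lies in a tame cyclic extension of $K$ of degree $m$.
\end{lemma}

\begin{proof}
Let $\chi : \Omega_K \to \Z/d\Z$ define $L$. By hypothesis, $\chi$ lifts to $\Z/m\Z$ locally everywhere. Since $m/d$ is odd, $\mathrm{H}^2(K,\Z/(m/d)\Z)$ satisfies the Hasse principle \cite[Chapter IX, \S1]{NSW}, so $\chi$ lifts globally.

By the Grunwald-Wang Theorem \cite[Chapter IX, \S2]{NSW}, we can adjust the lift to agree with any local lifts prescribed at finitely many primes. We prescribe unramified lifts at the primes dividing $m$, and a surjective lift at one further prime that is inert in $L$.
\end{proof}

From now on, $N$ denotes an integer that is sufficiently large in terms of $K$ and $m$.

\begin{lemma}\label{approx}
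Suppose that $r_1>0$, that $m$ is odd and that $1<d \mid m$. Let $\gamma \in A_d^{\times}$ be prime to $m$.
\begin{enumerate}
\item There exists $\alpha \in S_d$ with $\alpha \equiv \gamma^{1-j} \pmod{m^N}$ such that $\alpha S_d$ is simple and the primes of $K$ below it have norm congruent to $1$ modulo $m$.
\item If $\gamma \equiv \delta^{c-\sigma_c} \pmod{d^N}$ for some $\delta \in A_d^{\times}$ and $c \in \Z$, both prime to $d$, then some character belongs to $\alpha S_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each component there are infinitely many primes of degree one with a generator congruent to $\gamma^{1-j}$ modulo $m^N$. Their norms are congruent to $1$ modulo $m^N$, because $j$ preserves the component. Choosing one in each component, above distinct rational primes, gives (a).

For $y \in A_d^{\times}$ and $x \in V_d$, let $\langle y,x \rangle \in \mu_d$ be the product of the Hilbert symbols $(y,x)_w$ over the primes $w \mid d$ of $S_d$. Then $\langle \sigma_b y,x \rangle = \langle y,x \rangle^b$, so $\langle y^{c-\sigma_c},x \rangle=1$ for all $y$. Hence $\langle \alpha,x \rangle=1$ in the situation of (b). Hilbert reciprocity in each component gives $(x/\alpha S_d)=\langle \alpha,x \rangle^{\pm 1}=1$, and Lemma \ref{exist} applies.
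\end{proof}

\begin{lemma}\label{lift}
In Lemma \ref{approx} (a), suppose that $d=p$ is prime, $p^2 \mid m$, $\zeta_{p^2} \notin K(\zeta_p)$ and $\gamma \equiv 1$ modulo $(\zeta_p-1)^p$. Then one can choose $\alpha$, a simple ideal $\fB$ of $S_{p^2}$ and a character $\chi$ belonging to $\fB$ in such a way that $\chi^p$ belongs to $\alpha S_p$.
\end{lemma}

\begin{proof}
Fix a component $E \cong K(\zeta_p)$ of $A_p$, and let $H$ be its ray class field modulo $m^N$. Let $\tau \in \Omega_E$ restrict on $H$ to the Artin symbol of the principal ideal generated by $\gamma^{1-j}$. This ideal has norm $1$, so $\tau$ fixes $\zeta_m$. For $y \in V_p$, the conductor of $E(y^{1/p})/E$ divides $(\zeta_p-1)^p$, so $\tau$ also fixes $y^{1/p}$.

Put $W=V_{p^2}/K^{\times p^2}$, and let $f : W \to \mu_{p^2}$ be the Kummer character $x \mapsto \tau(x^{1/p^2})/x^{1/p^2}$ of $\tau$. As $\zeta_p \notin K$, the $p$-torsion of $W$ is represented by the elements $y^p$ with $y \in V_p$. Thus $f$ is trivial on it, and $f=f_0^{p}$ for some $f_0 : W \to \mu_{p^2}$.

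Since $j \in \Gal(K(\zeta_{p^2})/K)$ acts on $\mu_{p^2}$ by inversion, we have
\[
\mathrm{H}^1(\Gal(K(\zeta_{p^2})/K),\mu_{p^2})=0.
\]
So $W$ injects into $K(\zeta_{p^2})^{\times}$ modulo $p^2$th powers, and $f_0$ is the Kummer character of some $\tau_0 \in \Omega_{K(\zeta_{p^2})}$. By hypothesis there is $\rho \in \Omega_E$ with $\rho(\zeta_{p^2})=\zeta_{p^2}^{1+p}$. The commutator $\rho\tau_0\rho^{-1}\tau_0^{-1}$ is trivial on $H$ and has Kummer character $f_0^p$. After dividing $\tau$ by it, we may assume that $f=1$.

By Chebotarev's Theorem, the prime of $E$ in the proof of Lemma \ref{approx} (a) can now be chosen so that all elements of $V_{p^2}$ are locally $p^2$th powers there. We do this in every component, and let $\fB$ be a product of primes of $S_{p^2}$, one above each prime factor of $\alpha$. Lemma \ref{exist} gives a character $\chi$ belonging to $\fB$, and then $\chi^p$ belongs to $\alpha S_p$.
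\end{proof}

\section{Non-existence of Leopoldt fields other than $\Q$}\label{leopoldt}

By Corollary \ref{factor}, we need ideal classes of $K(\zeta_m)$ that the Stickelberger element does not annihilate. We obtain them from Abhyankar's Lemma, a device used for class groups by Cornell \cite{cornell}. The auxiliary primes are chosen so that they contribute to the class group although their Euler factors over $\Q$ are units.

\begin{theorem}\label{main-leo}
Let $K \neq \Q$ have normal closure $\tilde{K}$, and let $f$ be a prime dividing $[\tilde{K}:\Q]$. Let $p \equiv 1 \pmod f$ be an odd prime unramified in $K$. Then there is a set $\mathcal{Q}$ of primes, of positive density and not containing $p$, with the following property. If $q_1,\ldots,q_{n+1} \in \mathcal{Q}$ are distinct and $m=pq_1 \cdots q_{n+1}$, then $K$ has a tame cyclic extension of degree $m$ with no WNIB. In particular, Conjecture \ref{conj} is true.
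\end{theorem}

\begin{proof}
(1) Let $\varphi$ be a Dirichlet character modulo $p$ of order $p-1$. It is odd, so
\[
B=\sum_{b=1}^{p-1} b\,\varphi(b)^{-1} \neq 0
\]
by \cite[Chapter 4]{wash}. Choose a prime $\ell \equiv 1 \pmod{p-1}$ that is prime to $pB$ and unramified in $K$. Reducing modulo a prime above $\ell$, we view $\varphi$ as an injective character with values in $\F_\ell^{\times}$, and $B$ as an element of $\F_\ell^{\times}$.

Let $s \in \Gal(\tilde{K}/\Q)$ have order $f$. Define $\mathcal{Q}$ to be the set of primes $q \equiv 1 \pmod{\ell}$ that have order $f$ modulo $p$ and are unramified in $\tilde{K}$ with Frobenius conjugate to $s$. The fields $\tilde{K}$, $\Q(\zeta_p)$ and $\Q(\zeta_\ell)$ have pairwise coprime discriminants, so $\mathcal{Q}$ has positive density.

(2) Put $F=K(\zeta_p)$, so that $\Gal(F/K)=\Gamma_p$. The permutation of the embeddings of $K$ induced by $s$ has a cycle of length $f$. Hence above each $q_i$ there is a prime $\fq_i$ of $K$ of norm $q_i^f$, and this prime splits completely in $F$.

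Let $\ff=\fq_1 \cdots \fq_{n+1}\cO_F$ and consider the exact sequence
\[
\cO_F^{\times} \longrightarrow (\cO_F/\ff)^{\times} \longrightarrow \Cl_{\ff}(F).
\]
Tensor it with $\Z_\ell$ and take $\varphi$-parts. The middle term then needs $n+1$ generators, because $(\cO_F/\ff)^{\times} \otimes \F_\ell \cong \F_\ell[\Gamma_p]^{n+1}$. The first term needs at most $n$, because $\zeta_\ell \notin F$ and $\cO_F^{\times} \otimes \R$ embeds in $\R[\Gamma_p]^{n}$. So the last term is nonzero.

By class field theory, there is a cyclic extension $M/F$ of degree $\ell$, unramified outside $\ff$ and Galois over $K$, such that $\Gamma_p$ acts on $\Gal(M/F)$ through $\varphi$.

(3) Put $E=K(\zeta_m)$. As $m$ is prime to $\disc(K)$, we have $E=A_m$. Since $M/K$ is not abelian, $ME/E$ has degree $\ell$. The primes of $F$ above $q_i$ have ramification index $q_i-1$ in $E$, which is divisible by $\ell$. By Abhyankar's Lemma, $ME/E$ is unramified.

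Thus $\Cl(E)$ has a quotient $Y$ of order $\ell$ on which $\sigma_b$ acts as $\varphi(b)$. The element $m\theta_m$ acts on $Y$ as
\[
\sum_{\substack{0<b<m \\ (b,m)=1}} b\,\varphi(b)^{-1}
= \frac{m}{p}\, B \prod_{i=1}^{n+1} \big(1-\varphi(q_i)^{-1}\big).
\]
This is nonzero in $\F_\ell$, because $\ell \nmid m$ and each $\varphi(q_i)$ has order $f$.

(4) Let $c \in \Cl(E)$ have nontrivial image in $Y$. The class $c$ contains infinitely many primes of degree one, while $V_m/K^{\times m}$ has only finitely many characters. So $c$ contains primes $\fQ_1,\ldots,\fQ_m$ of degree one, above distinct rational primes not dividing $m$, for which the $m$ characters $(\,\cdot\,/\fQ_i)$ coincide.

The ideal $\fA=\fQ_1 \cdots \fQ_m$ is simple and $(\,\cdot\,/\fA)$ is trivial. By Lemma \ref{exist}, some character $\chi$ belongs to $\fA$. The class of $\fA^{m\theta_m}$ is $(c^{m})^{m\theta_m}$, which has nontrivial image in $Y$ by (3). By Corollary \ref{factor} (b), the tame extension $L_\chi/K$ has no WNIB.
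\end{proof}

\begin{corollary}
If $K \neq \Q$, then the set of $m$ for which $K$ is $C_m$-Leopoldt has density zero.
\end{corollary}

\begin{proof}
Let $p$ be as in Theorem \ref{main-leo}. As $\sum_{q \in \mathcal{Q}} 1/q$ diverges, almost all integers $m$ are exactly divisible by at least $n+1$ primes of $\mathcal{Q}$. By Lemma \ref{down}, the field $K$ therefore fails to be $C_m$-Leopoldt for almost all $m$ that are exactly divisible by $p$. Hence the upper density in question is at most $\prod_p (1-p^{-1}+p^{-2})$, taken over any finite set of such $p$. These products can be made arbitrarily small.
\end{proof}

\section{A unit attached to a normal integral basis}\label{unit}

The Davenport-Hasse relation \cite{DH} evaluates a certain quotient of products of Gauss sums as a root of unity. Over an arbitrary base field, the same quotient of resolvents is still a unit, and we can compute it modulo $p$. Note that the trace of a generator of an NIB is a unit of $\OK$, so we may always scale the generator to have trace $1$.

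\begin{prop}\label{hd}
Let $p$ and $q$ be odd primes, not necessarily distinct. Let $L/K$ be cyclic of degree $pq$ with group $G$, and unramified at the primes dividing $pq$. Let $\psi$ be a character of $G$ of order $p$. Let $\chi$ be a character of $G$ of order $q$ if $q \neq p$, and of order $p^2$ if $q=p$. Suppose that every prime ramified in $L_\chi/K$ is ramified in $L_\psi/K$.

If $a$ generates an NIB of $L/K$ and $\tr_{L/K}(a)=1$, then there is $\xi \in R_q^{\times}$ such that
\[
\xi \cdot (a \mid \chi^p) \equiv (a^p \mid \chi^p) \quad \textrm{modulo } p\,(\OL \otimes \Z[\zeta_q]).
\]
\end{prop}

\begin{proof}
For $\eta \in \{1,\chi\}$, put $P(\eta)=\prod_{i=0}^{p-1} (a \mid \eta\psi^i)$. The group $\Gal(\Q(\zeta_{pq})/\Q(\zeta_q))$ permutes the factors, so $P(\eta) \in \OL \otimes \Z[\zeta_q]$. Define
\[
\xi = \frac{P(\chi)}{(a \mid \chi^p)\,P(1)}.
\]
This element is fixed by $G$, so it lies in $A_q$. By Lemma \ref{local} (a), it is a unit of $R_q$ at every unramified prime, and in particular at the primes dividing $q$.

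Let $\fP$ lie above a ramified prime, with inertia group $I$ of order $e$. Write $\chi|_I=u_{\fP}^{ex}$ and $\psi|_I=u_{\fP}^{ey}$ with $x,y \in \Q/\Z$. By Lemma \ref{local} (b), the valuation of $\xi$ at $\fP$ is $e$ times
\[
\sum_{i=0}^{p-1} \{x+iy\} - \{px\} - \sum_{i=0}^{p-1} \{iy\},
\]
where braces denote fractional parts. Our hypothesis implies that $y$ has order $p$. Since $\sum_{i} \{x+i/p\}=\{px\}+(p-1)/2$, the valuation is zero. Hence $\xi \in R_q^{\times}$.

The polynomial $\prod_{i=0}^{p-1} \sum_{k=0}^{p-1} \zeta_p^{ik}Y_k$ has coefficients in $\Z$, and it is congruent to $(\sum_k Y_k)^p$ modulo $\zeta_p-1$, hence modulo $p$. Grouping the terms of $(a \mid \eta)$ according to the value of $\psi$, we deduce that
\[
P(\eta) \equiv (a \mid \eta)^p \equiv (a^p \mid \eta^p) \pmod p
\]
in $\OL \otimes \Z[\zeta_{pq}]$. The outer terms lie in the direct summand $\OL \otimes \Z[\zeta_q]$, so they are congruent there. In particular $P(1) \equiv 1$, and the result follows.
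\end{proof}

\section{Uniqueness theorems for groups of composite order}\label{composite}

We treat separately the integers $m$ divisible by the square of a prime and those with two distinct prime factors. In our first result $K$ need not be totally real.

\begin{theorem}\label{square}
Let $m$ be odd and let $p$ be a prime with $p^2 \mid m$. If $K$ is $C_m$-Hilbert-Speiser and $\zeta_{p^2} \notin K(\zeta_p)$, then $K$ has at most one real place.
\end{theorem}

\begin{proof}
(1) We may assume that $r_1>0$. Put $\pi=\zeta_p-1$. For $i \in \{1,p\}$, let $U_i$ be the group of units of $R_p$ congruent to $1$ modulo $\pi^iR_p$, and define a homomorphism
\[
t_i : U_i \longrightarrow R_p/\pi R_p = \OK/p\OK, \qquad \varepsilon \longmapsto (\varepsilon-1)/\pi^i.
\]
Then $t_i(\sigma_b\varepsilon)=b^{i}t_i(\varepsilon)=b\,t_i(\varepsilon)$. So $t_i$ factors through the $\omega$-part of $U_i \otimes \Z_p$, where $\omega$ is the Teichm\"uller character.

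The infinite places of $A_p$ form $r_1$ orbits isomorphic to $\Gamma_p/\langle j \rangle$ and $r_2$ free orbits. As $\omega$ is odd, the unit theorem shows that this $\omega$-part has rank at most $r_2$. By Lemma \ref{higman} (a), the torsion subgroup of $U_1$ is $\mu_p$, and that of $U_p$ is trivial. Hence
\[
\dim_{\F_p} \big( t_1(U_1)+t_p(U_p) \big) \leq 2r_2+1.
\]
It suffices to prove that this subspace is all of $\OK/p\OK$, since then $r_1+2r_2 \leq 2r_2+1$.

(2) Let $u \in \OK$. Choose $\gamma \in R_p$ prime to $m$ with $\gamma \equiv 1+u\pi^p \pmod{p^N}$, and take $\alpha$ and $\chi$ from Lemma \ref{lift}. As $N$ is large, $\alpha \in R_p$. Modulo $\pi^{p+1}R_p$ we have
\[
\alpha \equiv 1+2u\pi^p \quad \textrm{and} \quad
\alpha^{p\theta_p} \equiv 1+2(p-1)u\pi^p \equiv 1-2u\pi^p .
\]
By Lemmas \ref{embed} and \ref{down}, the field $L=L_\chi$ has an NIB over $K$. Let $a$ be a generator of trace $1$.

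(3) We compute in $\OL \otimes \Z[\zeta_p]$. Write $\chi^p(g)^{-1}=\zeta_p^{k(g)}$ with $k(g) \in \Z$, and put $\lambda=\sum_g k(g)g(a) \in \OL$. Then
\[
(a \mid \chi^p) \equiv 1+\lambda\pi \quad \textrm{and} \quad
(a^p \mid \chi^p) \equiv 1+\lambda^p\pi \pmod{\pi^2}.
\]
Proposition \ref{hd}, with $\psi=\chi^p$, therefore gives $\xi \in U_1$ such that $t_1(\xi)=\lambda^p-\lambda$ in $\OL/p\OL$.

On the other hand, $p \equiv -\pi^{p-1} \pmod{\pi^p}$, so the binomial theorem gives
\[
(a \mid \chi^p)^p \equiv 1+(\lambda^p-\lambda)\pi^p \pmod{\pi^{p+1}}.
\]
By Corollary \ref{factor} (a), we have $(a \mid \chi^p)^p=\varepsilon\alpha^{p\theta_p}$ with $\varepsilon \in S_p^{\times}$. Both $(a \mid \chi^p)^p$ and $\alpha$ are units of $R_p$ locally at $p$, so $\varepsilon \in R_p^{\times}$. Comparison with (2) shows that $\varepsilon \in U_p$ and $t_p(\varepsilon)=\lambda^p-\lambda+2u$. Thus $2u=t_p(\varepsilon)-t_1(\xi)$, as required.
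\end{proof}

In the case excluded from Theorem \ref{square}, the obstruction comes instead from the difference between $R_{p^2}$ and $S_{p^2}$.

\begin{prop}\label{wild}
Let $m$ be odd and let $p$ be a prime with $p^2 \mid m$. If $K$ is totally real and $\zeta_{p^2} \in K(\zeta_p)$, then $K$ is not $C_m$-Hilbert-Speiser.
\end{prop}

\begin{proof}
(1) Put $d=p^2$, $c=1+p$ and $t=\zeta_d-1$, so that $\pi=\zeta_p-1$ is a unit times $t^p$. Put
\[
D=(\sigma_c-1)^2=\sigma_{1+2p}-2\sigma_{1+p}+1 \quad \textrm{and} \quad \Theta=(c-\sigma_c)\theta_d .
\]
By hypothesis, the stabilizer of a component of $A_d$ lies in the subgroup $\Gamma' \subset \Gamma_d$ of order $p-1$. Let $e$ be the sum of the primitive idempotents in one $\Gamma'$-orbit. Then the idempotents $\sigma_c^ie$ with $0 \leq i<p$ are pairwise orthogonal.

Choose $\delta \in S_d$ prime to $m$ with $\delta \equiv 1+et^{2p-1} \pmod{t^{2p}}$. Let $X$ be the $\Gamma_d$-module generated by $\delta$ in $(S_d/t^{2p}S_d)^{\times}$. Since $\sigma_b(t^{2p-1}) \equiv bt^{2p-1} \pmod{t^{2p}}$, the group $\Gamma'$ acts on $X$ through $\omega$, and $X$ is free of rank one over the local ring $\F_p[\langle \sigma_c \rangle]$. We have
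\[
\omega(\Theta)=p\,\omega(\theta_d)=\sum_{b=1}^{p-1} b\,\omega(b)^{-1} \equiv -1 \pmod p .
\]
So $\Theta$ acts invertibly on $X$, as does $2(1-j)$. Since $p \geq 3$, the element $D$ does not annihilate $X$. It follows that
\[
z=\delta^{2(1-j)D\Theta}
\]
is congruent to $1$ modulo $t^{2p-1}$ but not modulo $t^{2p}$.

(2) Apply Lemma \ref{approx} with $\gamma=\delta^{c-\sigma_c}$, obtaining $\alpha$ and a character $\chi$ belonging to $\alpha S_d$. Note that $D\theta_d \in \Z[\Gamma_d]$ and that $\alpha^{(1-j)D\theta_d} \equiv z \pmod{t^{2p}}$.

Suppose that $K$ is $C_m$-Hilbert-Speiser. By Lemmas \ref{embed} and \ref{down}, the extension $L_\chi/K$ has an NIB, say with generator $a$. There is a polynomial $h$ over $\cO_{L_\chi} \otimes \Z[\zeta_d]$ such that for all $i$,
\[
(a \mid \chi^{1+ip})=h(\zeta_p^i) \equiv h(1)+i\pi h'(1) \pmod{\pi^2}.
\]
These resolvents are units at $p$, so $(a \mid \chi)^D \equiv 1 \pmod{t^{2p}}$.

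The element $(a \mid \chi)^D$ lies in $A_d$. By Corollary \ref{factor} (a), it equals $\varepsilon\alpha^{D\theta_d}$ with $\varepsilon \in S_d^{\times}$. Hence $z \equiv \varepsilon^{j-1} \pmod{t^{2p}}$. In each component, $\varepsilon^{j-1}$ is a root of unity congruent to $1$ modulo $t^{2p-1}$. As $2p-1>p$, it equals $1$. So $z \equiv 1 \pmod{t^{2p}}$, contrary to (1).
\end{proof}

\begin{prop}\label{two}
Let $m$ be odd and divisible by two distinct primes. If $K$ is totally real and $C_m$-Hilbert-Speiser, then $K=\Q$.
\end{prop}

\begin{proof}
(1) Let $p>q$ be primes dividing $m$. Put $\Theta=(p-\sigma_p)\theta_q$ and
\[
T=(1-j)\Theta=\sum_{b=1}^{q-1} c(b)\sigma_b^{-1}, \qquad c(b)=2\Big\lfloor \frac{pb}{q} \Big\rfloor-(p-1).
\]
We regard $c$ as a function on $\Gamma_q$. As $p>q$, we have $|c(b)| \leq p-3$ for all $b$. For $b_0=(q-1)/2$ we have $pb_0/q=p/2-p/(2q)$, and hence
\[
0<-c(b_0)<p/q+1 .
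\]

(2) We claim that
\[
\gamma^{2T} \in \mu_q \quad \textrm{for all } \gamma \in (R_q/pR_q)^{\times}. \tag{$*$}
\]
Lift $\gamma$ to an element of $R_q$ that is prime to $m$ and congruent to $1$ modulo $q^N$. Lemma \ref{approx}, with $d=q$ and $\delta=1$, gives $\alpha \in R_q$ and a character $\chi$ belonging to $\alpha S_q$.

Let $p^k$ be the $p$-part of $m$. By the Grunwald-Wang Theorem, there is a cyclic extension of $K$ of degree $p^k$ that is unramified at the primes dividing $m$ and totally ramified at the primes below $\alpha$. Let $\psi$ define its subextension of degree $p$. By Lemma \ref{embed}, the field $L_\chi$ lies in a tame cyclic extension of degree $m/p^k$. So $L=L_\chi L_\psi$ lies in a tame cyclic extension of degree $m$, and $L/K$ has an NIB. Let $a$ be a generator of trace $1$.

The element $w=(a \mid \chi)^p/(a \mid \chi^p)$ lies in $A_q$. By Corollary \ref{factor} (a), we have $w=\varepsilon\alpha^{\Theta}$ with $\varepsilon \in S_q^{\times}$. Both $w$ and $\alpha$ are units of $R_q$ locally at $q$, so $\varepsilon \in R_q^{\times}$. As $(a \mid \chi)^p \equiv (a^p \mid \chi^p) \pmod p$, Proposition \ref{hd} gives $\xi \in R_q^{\times}$ with $w \equiv \xi \pmod p$. Therefore
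\[
\gamma^{2T} \equiv \alpha^{(1-j)\Theta} \equiv (\xi/\varepsilon)^{1-j} \pmod p,
\]
and $(*)$ follows from Lemma \ref{higman} (b).

(3) We deduce that $p$ is unramified in $K$. Otherwise there is a nonzero $x \in \OK/p\OK$ with $x^2=0$. For $\gamma=1+x\zeta_q$ we find that
\[
\gamma^{2T}=1+2x\sum_b c(b)\,\sigma_b^{-1}(\zeta_q).
\]
The conjugates of $\zeta_q$ form a basis of $\Z[\zeta_q]$, and $p \nmid c(b_0)$. So $\gamma^{2T}$ has order $p$, contrary to $(*)$.

(4) Let $Q$ be a power of $p$, and let $s$ be its order modulo $q$. The ring $\F_Q \otimes \Z[\zeta_q]$ is a product of fields of order $Q^s$. The stabilizer in $\Gamma_q$ of each factor is generated by $\sigma_Q$, which acts as the $Q$th power map.

Let $\gamma_Q$ be an element whose coordinate in one factor is a generator $y$ of the multiplicative group, and whose other coordinates are $1$. In that factor, the coordinate of $\sigma_{b_0}(\gamma_Q^{T})$ is $y^{X_Q}$, where
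\[
X_Q=\sum_{i=0}^{s-1} c(b_0Q^{-i})\,Q^i .
\]
By (1), we have
\[
X_Q \equiv c(b_0) \pmod Q \quad \textrm{and} \quad 0<|X_Q| \leq (p-3)\,\frac{Q^s-1}{Q-1}.
\]
In particular $Q^s-1$ does not divide $X_Q$, so $\gamma_Q^T \neq 1$.

(5) Suppose that $K$ has more than one prime above $p$. Let $\gamma \in (R_q/pR_q)^{\times}$ be equal to $\gamma_p \in \F_p \otimes \Z[\zeta_q]$ modulo one of these primes, and to $1$ modulo the others. By $(*)$, $\gamma^{2T}$ is an element of $\mu_q$. It is trivial modulo some prime above $p$, so $\gamma^{2T}=1$. Moreover $\gamma^{p-\sigma_p}=1$, so $\gamma^{qT}=1$. Hence $\gamma^T=1$, contrary to (4).

(6) We now know that $\OK/p\OK=\F_Q$ with $Q=p^n$. Suppose that $n \geq 2$. By $(*)$, we have $\gamma_Q^{2qT}=1$, so $2qX_Q=\kappa(Q^s-1)$ for some $\kappa \in \Z$. By (4),
\[
|\kappa| \leq \frac{2q(p-3)}{p^2-1}<2 \quad \textrm{and} \quad \kappa \equiv -2q\,c(b_0) \pmod Q .
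\]
But $p \geq 5$, so (1) gives $1<-2q\,c(b_0)<2p+2q<Q-1$. This is impossible, and so $n=1$.
\end{proof}

\begin{theorem}\label{main-comp}
Let $G$ be a finite abelian group such that the odd part of its exponent is composite. Then $\Q$ is the only totally real $G$-Hilbert-Speiser field. In particular, this holds for $G=C_m$ whenever $m$ is odd and composite.
\end{theorem}

\begin{proof}
Let $K$ be such a field and let $m$ be the odd part of the exponent. Then $C_m$ is a direct factor of $G$, so $K$ is $C_m$-Hilbert-Speiser by Lemma \ref{down}. If $m$ is not a prime power, Proposition \ref{two} applies. Otherwise $p^2 \mid m$ for some prime $p$. Proposition \ref{wild} gives $\zeta_{p^2} \notin K(\zeta_p)$, and then Theorem \ref{square} gives $n=r_1=1$.
\end{proof}

\section{Finiteness theorems for groups of prime order}\label{prime}

Let $p$ be an odd prime and let $\fM \cong \OK \times S_p$ be the maximal order of $K[C_p]$. Write $\mathcal{R}_p(K) \subset \Cl(\fM)$ for the set of classes of the modules $\fM \otimes_{\OK[C_p]} \OL$, where $L/K$ runs over the tame $C_p$-extensions. Thus $K$ is $C_p$-Leopoldt if and only if $\mathcal{R}_p(K)$ is trivial. We use McCulloh's theorem in the form given in \cite[\S1]{FG}.

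\begin{theorem}[\cite{mcculloh}]\label{mc}
We have $\mathcal{R}_p(K)=\Cl(S_p)^{J}$, where $J=\Z[\Gamma_p] \cap \theta_p\Z[\Gamma_p]$.
\end{theorem}

The ideal $J$ contains $(2-\sigma_2)\theta_p=\sum_{b>p/2}\sigma_b^{-1}$, whose support is a CM type. We shall interpret its action on ideal classes in terms of reflex norms.

Let $M \subset \C$ be a CM-field that is Galois over $\Q$, with group $\mathcal{G}$ and complex conjugation $\iota$. Suppose that $\mathcal{G}$ is the disjoint union of $\Psi$ and $\iota\Psi$, and let $E_\Psi$ be the fixed field of $\{g \in \mathcal{G} : g\Psi=\Psi\}$. Then $\Psi^{-1}$ induces a primitive CM type on the CM-field $E_\Psi$. Its \emph{reflex norm} is the map
\[
r_\Psi : \Cl(M) \longrightarrow \Cl(E_\Psi)
\]
that sends $\fa$ to the ideal of $E_\Psi$ whose extension to $M$ is $\prod_{g \in \Psi} g(\fa)$.

\begin{theorem}[{\cite[\S\S4--5]{tsimerman}}]\label{ts}
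There are $c,\delta>0$, depending only on $[M:\Q]$, such that the image of $r_\Psi$ has at least $c\,|\disc(E_\Psi)|^{\delta}$ elements.
\end{theorem}

In \cite{tsimerman}, $M$ is the normal closure $M_0$ of $E_\Psi$. The statement above follows, because the norm map $\Cl(M) \to \Cl(M_0)$ has cokernel of order at most $[M:M_0]$.

\begin{theorem}\label{main-prime}
Let $p$ be an odd prime and let $n \geq 1$. There are $c,\delta>0$, depending only on $p$ and $n$, such that
\[
|\mathcal{R}_p(K)| \geq c\,|\disc(K)|^{\delta}
\]
for every totally real field $K$ of degree $n$. In particular, only finitely many totally real fields of degree $n$ are $C_p$-Leopoldt.
\end{theorem}

\begin{proof}
(1) Let $E=K(\zeta_p)$ and $\Delta=\Gal(E/K) \subset \Gamma_p$. Put
\[
\Phi=\Delta \cap \{\sigma_b^{-1} : p/2<b<p\} \quad \textrm{and} \quad \Theta=\sum_{\sigma \in \Phi}\sigma .
\]
As $j \in \Delta$, the group $\Delta$ is the disjoint union of $\Phi$ and $j\Phi$. Take a class in $\Cl(S_p)$ supported on one component, apply $(2-\sigma_2)\theta_p$, and project back to that component. The result is the image of the class under $\Theta$. So Theorem \ref{mc} gives
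\[
|\mathcal{R}_p(K)| \geq |\Cl(E)^{\Theta}| .
\]

(2) Let $M$ be the normal closure of $E$. It is a CM-field of degree at most $n!\,(p-1)$. Put $H=\Gal(M/K)$, which contains $\iota$, and let $\tilde{\Phi} \subset H$ be the preimage of $\Phi$. Choose representatives $g_1=1,g_2,\ldots,g_n$ for $H \backslash \mathcal{G}$ and define
\[
\Psi_1=\tilde{\Phi} \cup \bigcup_{i \geq 2} \tilde{\Phi}g_i \quad \textrm{and} \quad
\Psi_2=\tilde{\Phi}\iota \cup \bigcup_{i \geq 2} \tilde{\Phi}g_i .
\]
For $k=1,2$, the group $\mathcal{G}$ is the disjoint union of $\Psi_k$ and $\iota\Psi_k$, and $E_k=E_{\Psi_k}$ is a subfield of $E$.

The symmetric difference of $\Psi_1$ and $\Psi_2$ is $H$. So an element that stabilizes both sets lies in $H$, which means that $K \subset E_1E_2$. Consequently
\[
|\disc(K)| \leq |\disc(E_1)\disc(E_2)|^{n(p-1)} .
\]

(3) For an ideal $\fa$ of $M$, we have
\[
r_{\Psi_1}(\fa)\,\cO_E=\prod_{i=1}^{n} \big(\mathrm{N}_{M/E}(g_i\fa)\big)^{\Theta}.
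\]
The same formula holds for $\Psi_2$ with $g_1$ replaced by $\iota$. Hence extension of ideals maps the image of $r_{\Psi_k}$ into $\Cl(E)^{\Theta}$.

The kernel of $\Cl(E_k) \to \Cl(E)$ lies in that of $\Cl(E_k) \to \Cl(M)$, which embeds in $\mathrm{H}^1(\Gal(M/E_k),\cO_M^{\times})$. The order of this group is bounded in terms of $[M:\Q]$. By Theorem \ref{ts}, there are therefore $c',\delta'>0$, depending only on $p$ and $n$, such that
\[
|\Cl(E)^{\Theta}| \geq c'\,|\disc(E_k)|^{\delta'} \quad \textrm{for } k=1,2.
\]
Together with (1) and (2), this proves the inequality. The last assertion then follows from Hermite's Theorem.
\end{proof}

\begin{corollary}
Let $G$ be a finite abelian group whose order is not a power of $2$. Then there are only finitely many totally real $G$-Hilbert-Speiser fields of each degree.
\end{corollary}

\begin{proof}
If Theorem \ref{main-comp} does not apply, then $G$ has a direct factor $C_p$ with $p$ an odd prime. Now use Lemma \ref{down} and Theorem \ref{main-prime}.
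\end{proof}

\begin{remark}
The proof of Theorem \ref{ts} uses the Brauer-Siegel Theorem, so Theorem \ref{main-prime} does not yield an explicit list of fields. Nor is it uniform in $n$. Whether the set of all totally real $C_p$-Hilbert-Speiser fields is finite is not decided by our method.
\end{remark}

\begin{thebibliography}{GRRS99}

\bibitem[Bri87]{brink}
J.~Brinkhuis, \emph{Normal integral bases and complex conjugation}, J. Reine Angew. Math. \textbf{375/376} (1987), 157--166.

\bibitem[Car03]{carter}
J.~E. Carter, \emph{Normal integral bases in quadratic and cyclic cubic extensions of quadratic fields}, Arch. Math. (Basel) \textbf{81} (2003), 266--271.

\bibitem[Cor79]{cornell}
G.~Cornell, \emph{Abhyankar's lemma and the class group}, Number theory, Carbondale 1979, Lecture Notes in Math., vol.~751, Springer, 1979, pp.~82--88.

\bibitem[DH35]{DH}
H.~Davenport and H.~Hasse, \emph{Die Nullstellen der Kongruenzzetafunktionen in gewissen zyklischen F\"allen}, J. Reine Angew. Math. \textbf{172} (1935), 151--182.

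\bibitem[FG19]{FG}
F.~Ferri and C.~Greither, \emph{Tame Galois module structure revisited}, Ann. Mat. Pura Appl. (4) \textbf{198} (2019); arXiv:1805.12588.

\bibitem[Fr\"o83]{frohlich}
A.~Fr\"ohlich, \emph{Galois module structure of algebraic integers}, Springer, 1983.

\bibitem[GJ09]{GJ09}
C.~Greither and H.~Johnston, \emph{On totally real Hilbert-Speiser fields of type $C_p$}, Acta Arith. \textbf{138} (2009), 329--336.

\bibitem[GJ12]{GJ12}
C.~Greither and H.~Johnston, \emph{Non-existence and splitting theorems for normal integral bases}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 417--437.

\bibitem[GRRS99]{GRRS}
C.~Greither, D.~R. Replogle, K.~Rubin and A.~Srivastav, \emph{Swan modules and Hilbert-Speiser number fields}, J. Number Theory \textbf{79} (1999), 164--173.

\bibitem[Her05]{herreng}
T.~Herreng, \emph{Sur les corps de Hilbert-Speiser}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 767--778.

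\bibitem[Hig40]{higman}
G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[Ich16]{ichimura}
H.~Ichimura, \emph{Real abelian fields satisfying the Hilbert-Speiser condition for some small primes $p$}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{92} (2016), 19--22; corrigendum, ibid. \textbf{95} (2019), 80--82.

\bibitem[McC83]{mcculloh}
L.~R. McCulloh, \emph{Galois module structure of elementary abelian extensions}, J. Algebra \textbf{82} (1983), 102--134.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

\bibitem[Tsi18]{tsimerman}
J.~Tsimerman, \emph{The Andr\'e-Oort conjecture for $\mathcal{A}_g$}, Ann. of Math. (2) \textbf{187} (2018), 379--390; arXiv:1506.01466.

\bibitem[Was97]{wash}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, second ed., Springer, 1997.

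\bibitem[Yos09]{yoshimura}
Y.~Yoshimura, \emph{Abelian number fields satisfying the Hilbert-Speiser condition at $p=2$ or $3$}, Tokyo J. Math. \textbf{32} (2009), 229--235.

\end{thebibliography}

\end{document}
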